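\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{heis}{Theorem \ref{thm-heis}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Bu}{\operatorname{Bu}}
\newcommand{\KV}[1]{K_0(\mathbf{Var}_{#1})}
\newcommand{\KS}[1]{K_0(\mathbf{Stack}_{#1})}
\newcommand{\st}[2]{\langle #1\rangle_{#2}}

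\title{The Ekedahl invariants for finite linear groups:\\ the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martino proved that the classifying stack of a finite subgroup of $\GL_3$ has trivial motivic class, so that its Ekedahl invariants are trivial. Over an algebraically closed field of characteristic zero we prove the same for every finite subgroup of $\GL_5$, and we show that $5$ cannot be replaced by $6$. The class is also trivial for the Heisenberg group $H_p$, for every odd prime $p$.
\end{abstract}

Let $G$ be a finite group and let $\kk$ be an algebraically closed field of characteristic zero. The classifying stack of $G$ has a class $\{\B G\}$ in Ekedahl's Grothendieck ring of stacks $\KS{\kk}$, and hence in the completed Grothendieck ring of varieties \cite{EkS}. If $G\subset\GL_n(\kk)$, then $\{\B G\}=1$ exactly when $\GL_n/G$ and $\GL_n$ have the same class. Asking when this happens is a motivic analogue of the Noether Problem.

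Let $\LL$ be the class of the affine line, and let $L_0(\mathbf{Ab})$ be the Grothendieck group of finitely generated abelian groups with respect to direct sums. For $X$ smooth and proper, the rule $\{X\}/\LL^m\mapsto\{H^{j+2m}(X;\Z)\}$ defines an additive map $\mathcal H^j$ from the completed ring to $L_0(\mathbf{Ab})$. The \emph{Ekedahl invariants} of $G$ are the elements $e_i(G)=\mathcal H^{-i}(\{\B G\})$. They are called \emph{trivial} when they vanish for $i\ne0$, as they do if $\{\B G\}=1$. Ekedahl \cite[Theorem 5.1]{EkG} proved that
\begin{equation}\label{eq-e2}
e_2(G)=\{B_0(G)^\vee\},
\end{equation}
where the Bogomolov multiplier $B_0(G)$ is the group of classes in $H^2(G,\C^*)$ that vanish on all abelian subgroups. Scavia \cite{Sc1} later found groups with $B_0(G)=0$ and $\{\B G\}\neq1$.

In the positive direction, Martino \cite[Theorem 2.4]{Ma} proved that $\{\B G\}=1$ for every finite $G\subset\GL_3(\kk)$, and left the case of $\GL_4$ open. He also showed that the Heisenberg group $H_5$ has trivial Ekedahl invariants, and conjectured this for all $H_p$. The conjecture follows from two later theorems: groups of order $p^3$ are mixed Tate in the sense of Totaro \cite{To,Pa}, and mixed Tate groups have trivial Ekedahl invariants \cite{Sc2}. That argument does not compute the class $\{\B H_p\}$. Some semidirect products are treated in \cite{MS}, and Bogomolov multipliers of many subgroups of $\operatorname{SU}(4)$ are computed in \cite{Mo}. To our knowledge the bound $3$ has not been improved.

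\medskip
In this paper we find the exact bound.

\begin{main}
For a positive integer $n$, the following are equivalent.
\begin{enumerate}
\item $\{\B G\}=1$ in $\KS{\kk}$ for every finite subgroup $G$ of $\GL_n(\kk)$.
\item Every finite subgroup of $\GL_n(\kk)$ has trivial Ekedahl invariants.
\item $n\le5$.
\end{enumerate}
\end{main}

The substance of the theorem is the implication from 3 to 1. It covers groups such as $2.\Al_7\subset\GL_4$, for which the rationality of the quotient is left open in \cite{Pr}. We avoid these rationality problems by reducing to solvable groups. In dimension five we also need the following result, which strengthens Martino's conjecture.

\begin{heis}
For every odd prime $p$ one has $\{\B H_p\}=1$. If $p\geq5$, then $\{\B(H_p\rtimes\Gamma)\}=1$ for every finite subgroup $\Gamma$ of $\GL_2(\Z)$.
\end{heis}

We work over $\C$. An identity $\{\B G\}=1$ in $\KS{\C}$ spreads out over a finitely generated $\Q$-algebra, and so specializes to a number field. It therefore holds over every field containing $\overline\Q$. Since finite subgroups of $\GL_n(\kk)$ embed in $\GL_n(\overline\Q)$, nothing is lost. Martino states his theorem for fields that contain only the roots of unity of order the exponent of $G$. We make no claim about $\{\B G\}$ over such fields.

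Section \ref{sec-prel} collects the basic tools and Section \ref{sec-solv} contains the reduction to solvable groups. Section \ref{sec-4} treats $\GL_4$ and the reducible subgroups of $\GL_5$. Section \ref{sec-heis} is about the Heisenberg group. The Main Theorem is the union of Theorems \ref{thm-5} and \ref{thm-6}, proved in the last two sections.

\begin{notation}
Stacks are of finite type with affine stabilizers, and $G$-varieties are quasi-projective. We write $X/G$ for the quotient variety, $[X/G]$ for the quotient stack, and $\st{X}{G}=\{[X/G]\}$. The group $C_n$ is cyclic of order $n$, and $D_n$ is dihedral of order $2n$. A finite group $G$ is \emph{good} if $\{\B G\}=1$ in $\KS{\C}$.
\end{notation}

\section{Preliminaries}\label{sec-prel}

Put $\Lambda=\Z[\LL^{\pm1},(\LL^m-1)^{-1}:m\ge1]$. For every field $K$ one has $\KS{K}=\KV{K}\otimes_{\Z[\LL]}\Lambda$. If $P$ is a special group, such as $\GL_n$ or a quasi-split torus, then $\{P\}$ is invertible and a $P$-torsor over a stack $\mathcal X$ has class $\{P\}\{\mathcal X\}$. For these facts see \cite[Section 1]{EkS}.

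The virtual Poincar\'e polynomial gives a ring map $\KS{\C}\to\Q(t)$ with $\LL\mapsto t^2$. Thus $\Lambda$ is a subring of $\KS{\C}$. We write $x\equiv y$ if $x-y\in\Lambda$.

\begin{lem}\label{lem-lambda}
If $\{\B G\}\in\Lambda$, then $G$ is good.
\end{lem}
\begin{proof}
A finite subgroup $G$ of $\GL_n$ acts trivially on $H_c^*(\GL_n;\Q)$. Hence $\{\B G\}=\{\GL_n/G\}/\{\GL_n\}$ maps to $1$ in $\Q(t)$, and the map is injective on $\Lambda$.
\end{proof}

\begin{lem}\label{lem-fibre}
Let $\mathcal X_i$ be finitely many stacks over a variety $B$, and let $\lambda_i\in\Lambda$. If $\sum\lambda_i\{\mathcal X_{i,b}\}=0$ in $\KS{\kappa(b)}$ for every point $b$ of the scheme $B$, then $\sum\lambda_i\{\mathcal X_i\}=0$.
\end{lem}
\begin{proof}
The identity at a generic point follows from finitely many defining relations, and these extend over an open set. Now use noetherian induction.
\end{proof}

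A $G$-torsor $\tau$ over a field $K\supset\C$ twists a $G$-variety $X$ into the $K$-variety $X_\tau=(\tau\times X)/G$. For $\Lambda$-linear combinations $x,y$ of $G$-varieties, we write $x\approx y$ if $\{x_\tau\}=\{y_\tau\}$ in $\KS{K}$ for all $K$ and $\tau$. This relation is compatible with products and with pull-back along group homomorphisms. Moreover
\begin{equation}\label{eq-twist}
x\approx y\quad\Longrightarrow\quad\st{x}{G}=\st{y}{G}.
\end{equation}
Indeed, $(\GL_n\times X)/G$ has class $\{\GL_n\}\st{X}{G}$ and its fibres over $\GL_n/G$ are twists of $X$, so Lemma \ref{lem-fibre} applies. For example, Hilbert's Theorem 90 gives $V\approx\LL^n$ and $\PP(V)\approx\{\PP^{n-1}\}$ for a representation $V$ of dimension $n$.

The next lemma is a variant of \cite[Proposition 2.2]{Ma}.

\begin{lem}\label{lem-proj}
Let $V_1\oplus\dots\oplus V_r$ be a faithful representation of $G$, let $X=\prod\PP(V_i)$, and let $\bar G$ be the image of $G$ in $\operatorname{Aut}X$. Then $\st{Z}{G}=\st{Z}{\bar G}$ for every locally closed $G$-stable $Z\subset X$. In particular $\{\B G\}=\st{X}{\bar G}/\{X\}$ depends only on the subgroup $\bar G$ of $\operatorname{Aut}X$.
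\end{lem}
\begin{proof}
Let $\hat Z$ be the preimage of $Z$ in $\prod(V_i\setminus0)$, and let $A\subset\Gm^r$ be the kernel of $G\to\bar G$. The stack $[\hat Z/G]=[(\hat Z/A)/\bar G]$ is a $\Gm^r$-torsor over $[Z/G]$. It is also a torsor over $[Z/\bar G]$ under $\Gm^r/A\cong\Gm^r$.
\end{proof}

Let $\Bu(G)$ be the Burnside ring of finite $G$-sets. The \emph{marks} $\Omega\mapsto|\Omega^H|$, for subgroups $H$ of $G$, embed $\Bu(G)\otimes\Lambda$ in a finite product of copies of $\Lambda$. This extension is integral, so an element whose marks are units is a unit. The following computation goes back to R\"okaeus \cite{Ro}; see also \cite[Lemma 2.2]{BL}.

\begin{lem}\label{lem-t}
Let $\Omega$ be a $G$-set with $n$ elements. There is a polynomial
\[
t_\Omega=\LL^n-[\Omega]\LL^{n-1}+\dots\in\Bu(G)[\LL]
\]
such that $\{(\Gm^\Omega)_\tau\}=\{(t_\Omega)_\tau\}$ in $\KV{K}$ for all $K$ and $\tau$. It is a unit of $\Bu(G)\otimes\Lambda$.
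\end{lem}
\begin{proof}
The twists of $\mathbb A^\Omega=\bigsqcup_{J\subset\Omega}\Gm^J$ are vector spaces. So we may define recursively $t_\Omega=\LL^n-\sum_J\operatorname{Ind}_{G_J}^Gt_J$, where $J$ runs over the proper subsets of $\Omega$ modulo $G$ and $G_J$ is the stabilizer of $J$. By induction the mark of $t_\Omega$ at $H$ is $\prod_O(\LL^{|O|}-1)$, the product over the $H$-orbits $O$ in $\Omega$.
\end{proof}

We call a $G$-variety $X$ \emph{admissible} if $X\approx a$ for a unit $a$ of $\Bu(G)\otimes\Lambda$. A \emph{$G$-torus} is a torus on which $G$ acts by group automorphisms. For a character $\varepsilon:G\to\{\pm1\}$, let $U_\varepsilon$ be $\Gm$ with the action $g\cdot x=x^{\varepsilon(g)}$.

\begin{lem}\label{lem-tori}
The following $G$-tori are admissible:
\begin{enumerate}
\item the quotient of $\Gm^{\Omega'}$ by a $G$-subtorus isomorphic to $\Gm^\Omega$;
\item $U_\varepsilon^\Omega$;
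\item the quotient of $U_\varepsilon^\Omega$ by the diagonal $U_\varepsilon$, if $|\Omega|$ is odd.
\end{enumerate}
\end{lem}
\begin{proof}
Twists of $\Gm^\Omega$ are special, so the first torus is $\approx t_{\Omega'}/t_\Omega$. The second is of the first kind, with $\Omega'=\Omega\times\{\pm1\}$.

For the third, $H^1(K,(U_\varepsilon)_\tau)$ is killed by $2$, while the diagonal followed by the product map $U_\varepsilon^\Omega\to U_\varepsilon$ is an odd power. Hence the diagonal is injective on $H^1$ over every field. Each fibre of a twist of $U_\varepsilon^\Omega\to U_\varepsilon^\Omega/U_\varepsilon$ is therefore a trivial torsor, and $U_\varepsilon^\Omega\approx U_\varepsilon\times(U_\varepsilon^\Omega/U_\varepsilon)$.
\end{proof}

\begin{lem}\label{lem-test}
Let $N$ be a normal subgroup of $G$, and let $X$ be a $G$-variety with $X\approx a$ for a unit $a$ of $\Bu(G/N)\otimes\Lambda$. Assume that every proper subgroup of $G$ containing $N$ is good. Then $G$ is good if and only if $\st{X}{G}\in\Lambda$.
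\end{lem}
\begin{proof}
Write $a=\sum a_H[G/H]$. Then $\st{X}{G}=\sum a_H\{\B H\}\equiv a_G\{\B G\}$. The coefficient $a_G$ is a mark of $a$, hence a unit. Apply Lemma \ref{lem-lambda}.
\end{proof}

\section{Reduction to solvable groups}\label{sec-solv}

Isomorphic permutation lattices give isomorphic tori, and so give relations in the Grothendieck ring. Ganz used this idea for certain $G$-sets, together with a special case of the tensor product argument in Proposition \ref{pro-J}; see the account in \cite[Section 2]{BL}. His relation carries a polynomial factor in $\LL$. Here we use Adams operations to remove such factors.

\begin{pro}\label{pro-lattice}
If $\Z[\Omega]\cong\Z[\Omega']$ as $\Z G$-modules, then $\Omega\approx\Omega'$.
\end{pro}
\begin{proof}
Fix $K$ and $\tau$. The series $\zeta_X(s)=\sum\{\operatorname{Sym}^mX\}s^m$ extends to a homomorphism from $(\KV{K},+)$ to $1+s\KV{K}[[s]]$, and $\zeta_{\LL x}(s)=\zeta_x(\LL s)$ \cite[Chapter 7, \S1]{CNS}. Define $\psi^m$ by $s\zeta_x'/\zeta_x=\sum\psi^m(x)s^m$. Then $\psi^m$ is additive and $\psi^m(\LL x)=\LL^m\psi^m(x)$.

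The same formulas define $\psi^m$ on $\Bu(G)$, compatibly with twisting. For a $G$-set $\Xi$, the mark of $\zeta_\Xi$ at $H$ is $\prod_O(1-s^{|O|})^{-1}$, over the $H$-orbits $O$. So the mark of $\psi^m(\Xi)$ is the sum of the orbit lengths that divide $m$. Hence $\psi^m$ is the identity of $\Bu(G)$ when $m$ is prime to $|G|$.

Write $t_\Omega-t_{\Omega'}=\sum_{i<n}a_i\LL^i$, where $n=|\Omega|$. Since $\Gm^\Omega\cong\Gm^{\Omega'}$, we have $\sum\{(a_i)_\tau\}\LL^i=0$ in $\KV{K}$. Applying $\psi^m$ gives
\[
\sum_{i<n}\{(a_i)_\tau\}\LL^{mi}=0\qquad\text{for all $m$ prime to $|G|$.}
\]
For $n$ distinct values of $m$ the Vandermonde determinant $\prod(\LL^m-\LL^{m'})$ is a unit of $\Lambda$. Thus all $\{(a_i)_\tau\}$ vanish in $\KS{K}$. Finally, $a_{n-1}=[\Omega']-[\Omega]$.
\end{proof}

A group is \emph{hypoelementary} if, for some prime $\ell$, it has a normal $\ell$-subgroup with cyclic quotient. Let $\mathcal J(G)\subset\Bu(G)$ be the ideal of elements whose marks vanish at all hypoelementary subgroups. By Conlon's theorem \cite[\S81B]{CR}, if $[\Omega]-[\Omega']\in\mathcal J(G)$, then $\Z[\Omega]$ and $\Z[\Omega']$ are in the same genus: they are isomorphic locally at every prime.

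\begin{pro}\label{pro-J}
Let $x,y\in\mathcal J(G)$.
\begin{enumerate}
\item One has $xy\approx0$.
\item If the field of values of each irreducible character of $G$ is $\Q$, $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, then $x\approx0$.
\end{enumerate}
\end{pro}
\begin{proof}
Write $x$ and $y$ as differences of $G$-sets, with permutation lattices $M,N$ and $M',N'$ respectively. By Roiter's lemma \cite[(31.6)]{CR} there are injections $N\to M$ and $N'\to M'$ whose cokernels are finite of coprime orders. Their tensor product is a complex
\[
0\to N\otimes N'\to(M\otimes N')\oplus(N\otimes M')\to M\otimes M'\to0 .
\]
At each prime one of the two injections is an isomorphism, so the localized complex is split exact. As $\operatorname{Ext}^1_{\Z G}$ commutes with localization, the complex is split exact. Proposition \ref{pro-lattice} now gives 1.

For 2, there is a projective ideal $\mathfrak a\subset\Z G$ with $M\oplus\Z G\cong N\oplus\mathfrak a$ \cite[(31.28)]{CR}. Oliver \cite[Theorem 5]{Ol} proved that if the class of $\mathfrak a$ vanishes in the class group of a maximal order, then $\mathfrak a\oplus P\cong\Z G\oplus P$ for some permutation lattice $P$; see also \cite[Section 2]{EK}. That class group is a quotient of the product of the narrow class groups of the character fields \cite[(49.32)]{CR}, so here it is trivial. Hence $M\oplus\Z G\oplus P\cong N\oplus\Z G\oplus P$, and Proposition \ref{pro-lattice} applies.
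\end{proof}

By a theorem of Dress \cite{Dr}, there is an idempotent $e_G\in\Bu(G)$ with mark $1$ at solvable subgroups and $0$ at the others. It has the form $\sum a_H[G/H]$, where $H$ runs over the conjugacy classes of solvable subgroups and $a_H\in\Z$.

\begin{teo}\label{thm-solv}
For every $G$-variety $X$ one has $\st{X}{G}=\sum a_H\st{X}{H}$. In particular, $G$ is good if all its solvable subgroups are good.
\end{teo}
\begin{proof}
Hypoelementary groups are solvable, so $1-e_G\in\mathcal J(G)$. Hence $1-e_G=(1-e_G)^2\approx0$, and $X\approx e_GX$. Use (\ref{eq-twist}) and Lemma \ref{lem-lambda}.
\end{proof}

\section{The finite subgroups of $\GL_4(\C)$}\label{sec-4}

In this section $G\subset\GL_5(\C)$ is finite and reducible; this includes every finite subgroup of $\GL_4(\C)$. Write $\C^5=\bigoplus V_i$ with $V_i$ irreducible, and put $X=\prod\PP(V_i)$. Then either $\dim X\le2$, or $X$ is $\PP^3$ or $\PP^2\times\PP^1$. We start with an observation from the proof of \cite[Theorem 2.4]{Ma}.

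\begin{lem}\label{lem-surf}
If a finite group $H$ acts on a smooth projective rational variety $Z$ of dimension at most $2$, then $\{Z/H\}\in\Z[\LL]$.
\end{lem}
\begin{proof}
The quotient is rational by the theorems of L\"uroth and Castelnuovo. Its minimal resolution has class in $\Z[\LL]$, and the exceptional curves are rational.
\end{proof}

Let $\mathcal A$ be the set of components, other than $X$, of the fixed loci of the subgroups of $G$. Its members are products of linear subspaces. None of them is $G$-stable, because the $V_i$ are irreducible.

\begin{lem}\label{lem-coarse}
If all proper subgroups of $G$ are good, then $\{X\}\{\B G\}\equiv\{X/G\}$.
\end{lem}
\begin{proof}
Let $X^\circ$ be the complement of the union of the members of $\mathcal A$. The group $\bar G$ acts freely on it, so $\st{X^\circ}{G}=\{X^\circ/G\}$ by Lemma \ref{lem-proj}.

Every other point lies in a least member of $\mathcal A$. Let $Z^\circ$ be the set of points whose least member is $Z$, so that $Z=\bigsqcup_{Z'\subset Z}Z'^\circ$. Induction on $\dim Z$ shows that, in the Grothendieck group of $G$-varieties, $X\setminus X^\circ$ is an integral combination of varieties $G\times^HZ$, where $Z\in\mathcal A$ and $H$ stabilizes $Z$. Such an $H$ is a proper subgroup, so $\st{Z}{H}=\{Z\}\{\B H\}\in\Lambda$. Also $\{Z/H\}\in\Lambda$ by Lemma \ref{lem-surf}. Therefore
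\[
\{X\}\{\B G\}=\st{X}{G}\equiv\st{X^\circ}{G}=\{X^\circ/G\}\equiv\{X/G\}.\qedhere
\]
\end{proof}

The last step of the next proof is the argument of Clemens and Griffiths \cite{CG}; compare \cite{LS}.

\begin{pro}\label{pro-three}
If $\dim X=3$ and $X/G$ is rational, then $\{X/G\}\in\Z[\LL]$.
\end{pro}
\begin{proof}
\emph{Step 1: abelian stabilizers.} Blow up the points that belong to $\mathcal A$. This separates the curves of $\mathcal A$. Blow up their strict transforms, and call the result $X'$.

Let $H\subset\bar G$ be a non-abelian group fixing $x\in X$. We check that $H$ fixes no point of $X'$ over $x$. If $T_xX$ is an irreducible $H$-module, then $x$ has been blown up and $H$ has no fixed point in $\PP(T_xX)$. Otherwise $T_xX$ is the sum of an irreducible plane and a line. The line is the fixed space of $[H,H]$, so it is tangent to a curve $C\in\mathcal A$. After the first blow-up, the only $H$-fixed point over $x$ lies on the strict transform of $C$. The normal plane there is irreducible, so the second blow-up leaves no fixed point.

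Thus all stabilizers of $\bar G$ on $X'$ are abelian. The components of the fixed loci in $X'$ are rational, because each blow-up only adds projective bundles over points or rational curves. Put $W=X'/G$. Lemma \ref{lem-surf} gives $\{W\}-\{X/G\}\in\Z[\LL]$.

\emph{Step 2: a resolution.} Let $\Sigma\subset W$ be the finite set of images of isolated fixed points of subgroups. Outside $\Sigma$, the space $W$ is analytically locally the product of a disc and a toric surface. The minimal resolutions of these surfaces glue, since they arise by repeatedly blowing up the reduced singular locus.

At a point of $\Sigma$, the space $W$ is analytically the toric variety of a simplicial cone, and the resolution just constructed is given by a regular subdivision of the boundary of the cone. Extend this to a regular subdivision of the whole cone \cite[Theorem 11.1.9]{CLS}. Gluing, we obtain a resolution $Y\to W$. The compact manifold $Y$ is Moishezon, so it is a smooth proper algebraic space \cite{Ar}.

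We show that $\{Y\}-\{W\}\in\Z[\LL]$. The fibres over $\Sigma$ are unions of torus orbits. A component $B$ of the singular locus of $W\setminus\Sigma$ is the image of a smooth rational curve $C\subset X'$ with constant stabilizer $H$. Its preimage $E\subset Y$ is a locally trivial family of chains of projective lines. If a chain has more than one component, then $H$ has two distinct characters on the normal bundle of $C$, and these label the two ends of the chain. So the monodromy of the chains becomes trivial over $C$. Hence the \'etale covers of $B$ that parametrize the components, the nodes, and the branches at the nodes are unions of rational curves. The normalization of $E$ is a $\PP^1$-bundle over the first cover, by Tsen's theorem. Thus $\{E\}\in\Z[\LL]$.

\emph{Step 3: the class of $Y$.} The cohomology $H^*(W;\Q)=H^*(X';\Q)^G$ is pure and lies in even degrees. By Step 2 the Poincar\'e polynomial of $Y$ is even, so $b_3(Y)=0$.

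Weak factorization \cite[Theorem 0.3.1]{AKMW} connects $\PP^3$ to $Y$ by blow-ups and blow-downs with smooth centres. Blowing up a point adds $\LL+\LL^2$ to the class. Blowing up a curve $C$ adds $\LL\{C\}$ to the class, and adds the polarized Jacobian of $C$ as a factor of the intermediate Jacobian. The intermediate Jacobian is zero at both ends. Principally polarized abelian varieties decompose uniquely into indecomposable ones, so by Torelli's theorem each curve of positive genus is blown up as often as it is blown down. Therefore $\{Y\}\in\Z[\LL]$.
\end{proof}

\begin{pro}\label{pro-rat}
If $\dim X=3$ and $G$ is solvable, then $X/G$ is rational.
\end{pro}
\begin{proof}
We use two known results.
\begin{itemize}
\item[(M)] If a finite group acts on $\C(x_1,x_2,x_3)$ by sending each $x_i$ to a constant times a Laurent monomial, then the fixed field is rational \cite{HKY}.
\item[(P)] If $G\subset\GL_4(\C)$ is primitive and solvable, then $\PP^3/G$ is rational \cite[Corollary 3.7]{Pr}. (By \cite{Bl}, such a group contains, up to scalars, the normal subgroup of order $64$ required there. The two exceptions listed there are not solvable.)
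\end{itemize}
For $X=\PP^3$, they leave only the groups that exchange two complementary planes in $\C^4$. Rationality for imprimitive groups is announced in \cite{Pr}; we include a proof.

\medskip
\emph{Case 1: $X=\PP^3$, and $G$ exchanges two skew lines.}
Let $S$ be the product of the two lines, and let $J$ be the image of $G$ in $\operatorname{Aut}S$. Let $\varepsilon:J\to\{\pm1\}$ record the exchange of the factors, and put $J_0=\ker\varepsilon$. Blow up the two lines and divide by the kernel of $G\to J$. This gives a $J$-equivariant $\PP^1$-bundle $Y\to S$ with two disjoint sections, permuted through $\varepsilon$. We must show that $Y/J$ is rational.

Let $N_i\subset J_0$ consist of the elements that act on the $i$-th factor only, and put $N=N_1\times N_2$. The group $Q=J/N$ acts on $S/N\cong\PP^1\times\PP^1$, and $Q_0=J_0/N$ acts faithfully on each factor. So $Q_0$ is cyclic, dihedral, $\Al_4$ or $\Sy_4$.

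\smallskip
(a) Suppose that $Q_0$ is cyclic or dihedral. Then $Q$ preserves a torus $\Gm^2\subset S/N$. This is clear if $Q_0=1$. Otherwise $Q_0$ contains a non-trivial cyclic subgroup that is normal in $Q$ (for $Q_0=D_2$, because $Q$ is a $2$-group), and we remove its fixed points from each factor.

Choose a $J$-stable product of two affine open curves in $S$ on which $N$ acts freely. Over it, the complement of the two sections is a $\Gm$-torsor. It descends to a product of open subsets of $\mathbb A^1$ in $S/N$, where it is trivial. Hence
\[
\C(Y/N)=\C(S/N)(t),\qquad g(t)=(d_gt)^{\varepsilon(g)}\quad(g\in Q),
\]
where $\operatorname{div}d_g$ lies in the group $\mathcal D$ generated by the fibres of the two projections of $S/N$. The map $g\mapsto\operatorname{div}d_g$ is a cocycle in $\mathcal D\otimes\varepsilon$. This module is induced from a permutation module of $Q_0$, so its $H^1$ vanishes. Thus $\operatorname{div}d_g=\varepsilon(g)gE-E$ for some $E\in\mathcal D$. Choose a function $h$ whose divisor agrees with $E$ on $\Gm^2$, and replace $t$ by $t/h$. Then every $d_g$ is a unit on $\Gm^2$. The action is now monomial, and (M) applies.

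\smallskip
(b) Suppose that $Q_0$ is $\Al_4$ or $\Sy_4$. Neither group is a proper quotient of a finite subgroup of $\PGL_2$, so $N=1$. Any two embeddings of $Q_0$ in $\PGL_2$ are conjugate, so we may assume that $J_0$ acts diagonally. Its normalizer in $\operatorname{Aut}S$ is the product of the diagonal $\Sy_4$ and the exchange of the factors. We may therefore identify $S$ with the quadric $x^2+y^2+z^2=w^2$ in such a way that $J$ is a group of signed permutations of $x,y,z$ and $\varepsilon$ is the determinant. The group $J$ contains the rotation group $\Al_4$ and is not contained in $\operatorname{SO}_3$, which leaves three possibilities.

Put $w=1$. Let $1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $x^2,y^2,z^2$. Their discriminant is
\[
\delta=\sigma_2^2-4\sigma_2^3-4\sigma_3+18\sigma_2\sigma_3-27\sigma_3^2 .
\]
The table lists the invariants of the affine quadric, a chosen invariant $u$, and the image of the curves fixed by the reflections in $J$.
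\[
\begin{array}{c|c|c|c}
J&\text{invariants}&u&\text{branch curve}\\ \hline
\Sy_4\times\{\pm1\}&\C[\sigma_2,\sigma_3]&\sigma_2&\sigma_3\delta=0\\
\Al_4\times\{\pm1\}&\C[\sigma_2,\sigma_3,\sqrt\delta]&\sigma_2&\sigma_3=0\\
\Sy_4&\C[\sigma_2,xyz]&xyz&\delta=0
\end{array}
\]
In each row the generic fibre of $u$ is a curve of genus $0$ over $K=\C(u)$. By Tsen's theorem it is open in $\PP^1_K$. It meets the branch curve in at most three geometric points. At its other points the conic bundle $Y/J\to S/J$ is smooth.

Consider a place at infinity of this curve. Its centre on $S$ is a point of the conic $w=0$ at which $u$ is undefined. In the first two rows these points form the orbit of size $8$, whose stabilizer in $\Sy_4\times\{\pm1\}$ is $C_6$. In the third row $J$ acts faithfully on the conic. In every case, then, the stabilizer is cyclic. It fixes a point in the fibre of $Y$, and linearizing there gives an invariant formal section. So the generic fibre of $Y/J\to S/J$ has a point over the completion at this place, and its Brauer class is unramified there.

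Thus $Y/J$ is birational over $K$ to a conic bundle over $\PP^1_K$ with at most three singular geometric fibres. The canonical class of this surface has square at least $5$, and the surface has a $K$-point \cite{GHS}. A geometrically rational surface with these two properties is $K$-rational \cite[\S4]{Is}. Hence $Y/J$ is rational.

\medskip
\emph{Case 2: $X=\PP^2\times\PP^1$.}
Let $F_1\subset\PGL_3$ and $F_2\subset\PGL_2$ be the projections of $\bar G$, and put $N_i=\bar G\cap F_i$. The group $Q=F_1/N_1\cong F_2/N_2$ acts faithfully on $\PP^1/N_2\cong\PP^1$. Since $F_2$ is dihedral, $\Al_4$ or $\Sy_4$, the group $Q$ is of one of these types or has order at most $3$.

Suppose first that $F_1$ is monomial, with diagonal subgroup $A$. If $Q$ is cyclic or dihedral, (M) applies to $\PP^2\times(\PP^1/N_2)$. Otherwise the image of $A$ in $Q$ is the Klein four-group $D_2$, and the surjection from $F_1/A\subset\Sy_3$ onto $Q/D_2$ must be bijective. So $N_1\subset A$. The generic fibre of $X/G\to\PP^1/F_2$ is then birational to a torsor under a form of the torus $\Gm^2/N_1$. Torsors under tori over the function field of a complex curve are trivial, and two-dimensional tori are rational \cite{Vo}.

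Suppose now that $F_1$ is primitive. By \cite{Bl}, $F_1=\F_3^2\rtimes\Gamma$, where $\Gamma$ is $C_4$, the quaternion group $Q_8$, or $\SL_2(\F_3)$. Every normal subgroup other than $1$ and $\F_3^2$ contains $M=\F_3^2\rtimes\{\pm1\}$. As $Q$ is neither $F_1$ nor $\Gamma$, we have $M\subset N_1$. The group $M$ is the image of the reflection group $G(3,3,3)$, whose basic invariants have degrees $3,3,6$. By complete reducibility we may choose the invariant of degree $6$ to span a $G$-stable line. Scaling it gives a non-trivial $\Gm$-action on $\PP^2/M$ that commutes with $G$. So $X/G$ has a non-trivial $\Gm$-action. It is therefore birational to the product of $\PP^1$ and a unirational surface, and hence is rational.
\end{proof}

\begin{teo}\label{thm-4}
Every finite subgroup of $\GL_4(\C)$, and every reducible finite subgroup of $\GL_5(\C)$, is good.
\end{teo}
\begin{proof}
By induction on $|G|$, all proper subgroups are good. By Theorem \ref{thm-solv} we may assume that $G$ is solvable. Then $\{X/G\}\in\Z[\LL]$, by Lemma \ref{lem-surf} or by the last two propositions. Since $\{X\}$ is a unit of $\Lambda$, Lemmas \ref{lem-coarse} and \ref{lem-lambda} finish the proof.
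\end{proof}

\section{The Heisenberg group $H_p$ and its extensions}\label{sec-heis}

Let $p$ be an odd prime. We take $H_p=\F_p^2\times\F_p$ with the product
\[
(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\det(v,v')\bigr),
\]
and we denote its centre by $Z$. An element $\gamma\in\GL_2(\F_p)$ acts by $(v,z)\mapsto(\gamma v,z\det\gamma)$. If $\Gamma\subset\GL_2(\F_p)$ has order prime to $p$, then all its lifts to $\operatorname{Aut}H_p$ are conjugate, by the Schur--Zassenhaus theorem. They all give the same group $H_p\rtimes\Gamma$.

In this section $C_2=\{\pm1\}$ and $D_2=\{\operatorname{diag}(\pm1,\pm1)\}$. Let $\Omega=\F_p$, let $\sigma$ be the translation by $1$, and let $I\subset\Z[\Omega]$ be the augmentation lattice. Let $A_p\subset\Gm^\Omega$ be the group of affine maps $\F_p\to\mu_p$. Then $H_p\cong A_p\rtimes\langle\sigma\rangle$. The character lattice of $\Gm^\Omega/A_p$ is
\begin{equation}\label{eq-lattice}
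\Bigl\{(n_x)\in\Z[\Omega]:p\ \text{divides}\ \sum n_x\ \text{and}\ \sum xn_x\Bigr\}=\Z\cdot(1,\dots,1)\oplus(\sigma-1)I .
\end{equation}

\begin{lem}\label{lem-diag}
If $\Gamma\subset D_2$, then $H_p\rtimes\Gamma$ is good.
\end{lem}
\begin{proof}
Let $\Delta=D_p\times\{\pm1\}$. It acts on $\Omega$ through $D_p$, by the maps $x\mapsto\pm x+b$. Let $\varepsilon$ be the second projection and $\chi$ the non-trivial character of $D_p$. Regard $A_p$ as a $\Delta$-stable subgroup of $U_\varepsilon^\Omega$. Then $A_p\rtimes\Delta\cong H_p\rtimes D_2$. We show by induction that $G=A_p\rtimes\Delta'$ is good for every subgroup $\Delta'$ of $\Delta$.

Let $Y$ be the variety $U_\varepsilon^\Omega$, with $A_p$ acting by translations. A twist of $Y$ is a torsor under a twist of the torus $U_\varepsilon^\Omega$. Its class is killed by $p$, since it comes from $A_p$. It is also killed by $2$, since the torus becomes quasi-split over an extension of degree at most $2$. Hence $Y\approx U_\varepsilon^\Omega$, which is admissible for $\Delta'$.

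Multiplication by $\sigma-\sigma^{-1}$ is an isomorphism $I\otimes\chi\to(\sigma-1)I$. So (\ref{eq-lattice}) gives $Y/A_p\cong U_\varepsilon\times(U_{\varepsilon\chi}^\Omega/U_{\varepsilon\chi})$, which is admissible. All subgroups of $\Delta\subset\GL_3(\C)$ are good. Therefore $\st{Y}{G}=\st{Y/A_p}{\Delta'}\in\Lambda$, and Lemma \ref{lem-test} applies with $N=A_p$.
\end{proof}

Assume now $p\ge5$. Finite subgroups of $\GL_2(\Z)$ have order prime to $p$. Those that are conjugate over $\Q$ are therefore conjugate modulo $p$. Up to conjugacy over $\Q$, such a group $\Gamma$ is contained in $D_2$ or acts on the cocharacter lattice of a torus $T$ in the following list.
\begin{itemize}
\item $T=\Gm^2$, with $\Gamma=C_2,D_2,C_4,D_4$ acting by permutations and inversions of the coordinates.
\item $T=\Gm^3/\Gm$, with $\Gamma=C_3,D_3$ permuting the coordinates.
\item $T=\{xyz=1\}\subset\Gm^3$, with $\Gamma=C_6=C_3\times\{\pm1\}$ or $\Gamma=D_6=D_3\times\{\pm1\}$.
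\end{itemize}
These tori are admissible by Lemma \ref{lem-tori}. The first is a quotient $\Gm^4/\Gm^2$. The third is identified with $U_\varepsilon^3/U_\varepsilon$ by $(a:b:c)\mapsto(b/c,c/a,a/b)$, where $\varepsilon$ is the product of the signs of the two factors of $D_6$.

For $\Gamma$ in the list, put $G=H_p\rtimes\Gamma$ and identify $\F_p^2$ with the $p$-torsion $T[p]$. Let $Y$ be the variety $T$ with the action of $G/Z=T[p]\rtimes\Gamma$. Let $Y^\circ$ be the open set on which $G/Z$ acts freely, and set
\[
\beta(\Gamma)=\st{Y^\circ}{G}-\{Y^\circ/G\}.
\]

\begin{lem}\label{lem-beta}
One has $Y\approx T$ and $\st{Y}{G}\equiv\beta(\Gamma)$.
\end{lem}
\begin{proof}
A twist of $Y$ is a torsor under a twist of $T$, with class killed by $p$ and by $|\Gamma|$. So $Y\approx T$.

The set $Y\setminus Y^\circ$ is a finite union of points and of cosets of one-dimensional subtori. Lemma \ref{lem-surf}, applied to a smooth equivariant toric compactification, gives $\{Y^\circ/G\}\in\Lambda$. It remains to show that $\st{Y\setminus Y^\circ}{G}\in\Lambda$.

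The stabilizer of a point has the form $Z\rtimes\Gamma'$ with $\Gamma'\subset\Gamma$. It embeds in $D_p\times\Gamma\subset\GL_4(\C)$, so it is good. Let $C$ be one of the curves, and let $G_C$ be its stabilizer. The pointwise stabilizer of $C$ in $G/Z$ has order two, and its generator lies over a reflection $s\in\Gamma$. Hence the image of $G_C$ in $\Gamma$ centralizes $s$, and so lies in $\langle s,-1\rangle$. The group $G_C\cap H_p$ is the preimage of a line in $\F_p^2$. It follows that $G_C$ embeds in $D_p\times D_p\subset\GL_4(\C)$, so all its subgroups are good. On the completion $\PP^1$ of $C$ it acts through $C_p$ or $D_p$, and this action lifts to $\GL_2$ because $p$ is odd. Thus $\st{\PP^1}{G_C}=1+\LL$. Removing finitely many orbits changes this class by an integer, and the lemma follows.
\end{proof}

\begin{claim}
For $n=3,4,6$ one has $\beta(C_n)=\beta(C_2)$ and $\beta(D_n)=\beta(D_2)$.
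\end{claim}

We postpone the proof to the end of the section.

\begin{teo}\label{thm-heis}
For every odd prime $p$ the group $H_p$ is good. If $p\ge5$, then $H_p\rtimes\Gamma$ is good for every finite subgroup $\Gamma$ of $\GL_2(\Z)$.
\end{teo}
\begin{proof}
Lemma \ref{lem-diag} covers the subgroups of $D_2$. Together with Lemmas \ref{lem-beta} and \ref{lem-test}, it shows that $\beta(C_2)$ and $\beta(D_2)$ lie in $\Lambda$. By the claim, $\st{Y}{G}\in\Lambda$ for every $\Gamma$ in the list. Use Lemma \ref{lem-test} with $N=H_p$, and induction on $|\Gamma|$.
\end{proof}

\begin{pro}\label{pro-sl2}
If $\Gamma\subset\SL_2(\F_5)$ has order prime to $5$, then $H_5\rtimes\Gamma$ is good.
\end{pro}
\begin{proof}
The cyclic groups $\Gamma$ are conjugate to reductions of subgroups of $\SL_2(\Z)$. The others are $Q_8$, the dicyclic group $Q_{12}$ of order $12$, and $\SL_2(\F_3)$, each unique up to conjugacy. We treat them with three groups $\Delta\subset\GL_2(\F_5)$ and elements $\Theta=\sum n_j[\Gamma_j]$ of $\Bu(\Delta)$ whose permutation character is zero. Here $[\Gamma_j]$ stands for $\Delta/\Gamma_j$, and $i$ is the scalar matrix $2$, so that $i^2=-1$.

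First let $s_1,s_2$ be anticommuting reflections, $s_3=is_1s_2$, and $\Delta=\langle s_1,s_2,i\rangle$, a group of order $16$. Then $Q_8=\langle is_1,is_2\rangle$, and we take
\[
\Theta=[Q_8]-[\langle is_1\rangle]+[\langle-1,s_1\rangle]+[\langle s_2,s_3\rangle]-[\langle s_1,s_2\rangle]-[\langle s_1,s_3\rangle].
\]
This is the difference of the standard relations for the Klein four-groups $\Delta/\langle-1,s_1\rangle$ and $\Delta/\langle is_1\rangle$.

Next let $\Delta=D_3\times\langle i\rangle$ and let $s\in D_3$ be a reflection. Then $Q_{12}=\langle C_3,is\rangle$, and we take
\[
\Theta=[Q_{12}]+[D_6]-[C_6]+[C_2]-[\langle is\rangle]-[\langle-1,s\rangle].
\]
Finally let $\Delta=\SL_2(\F_3)$, and take
\[
\Theta=[\Delta]-[Q_8]-[C_6]+[C_4].
\]
The vanishing of the last two characters is read from the character tables of $\Delta/\{\pm1\}$, which is $\Sy_3\times\Z/2$ and $\Al_4$ respectively.

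In each case put $R=\F_5^2\rtimes\Delta$, acting affinely on $\F_5^2$, and
\[
x=\Theta\cdot(1-[R/\Delta])=\sum n_j\bigl([R/(\F_5^2\rtimes\Gamma_j)]-[R/\Gamma_j]\bigr).
\]
The determinant embeds the stabilizer in $\Delta$ of a non-zero vector, or covector, in $\{\pm1\}$. We use this twice.

We first check that $x\in\mathcal J(R)$. Let $H\subset R$ be hypoelementary for the prime $\ell$. If its image in $\Delta$ is cyclic, the mark of $\Theta$ vanishes. Otherwise $\ell\neq5$ and this image fixes no non-zero vector. Since $[H,H]$ is an $\ell$-group, $H\cap\F_5^2$ is central in $H$, and hence trivial. So $H$ has order prime to $5$ and has exactly one fixed point in $R/\Delta=\F_5^2$. Again the mark of $x$ vanishes.

Next we check the character fields of $R$. Those of $\Delta$ are among $\Q$, $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. Every other irreducible character is induced from a product $\psi\theta$, where $\psi\ne1$ is a character of $\F_5^2$ and $\theta$ is a $\{\pm1\}$-valued character of its stabilizer. The Galois conjugates of $\psi\theta$ are conjugate under $\Delta$: in the first two cases $\Delta$ contains the scalars, and in the third it permutes the $24$ choices of $\psi$ simply transitively. So these characters are rational.

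Proposition \ref{pro-J} gives $x\approx0$. Pulling back to $H_5\rtimes\Delta$ and using (\ref{eq-twist}), we obtain
\[
\sum n_j\{\B(H_5\rtimes\Gamma_j)\}=\sum n_j\{\B(Z\rtimes\Gamma_j)\}.
\]
The right side is an integer, since $Z\rtimes\Gamma_j\subset D_5\times\Gamma_j\subset\GL_4(\C)$. In the first two relations, every $\Gamma_j$ but the first is conjugate to the reduction of a subgroup of $\GL_2(\Z)$. By Theorem \ref{thm-heis} and Lemma \ref{lem-lambda}, this settles $Q_8$ and $Q_{12}$. The third relation then settles $\SL_2(\F_3)$.
\end{proof}

\subsection{Proof of the claim}

The stack $[Y^\circ/G]$ is a gerbe over the surface $Y^\circ/G$. Its band is $Z\cong\mu_p$, twisted by $\det:\Gamma\to\{\pm1\}$. At a point other than the generic one, the residue field has cohomological dimension at most $1$, so the gerbe is neutral. The band is the kernel of the isogeny
\[
(x,y)\mapsto(x^ay^b,x^by^a),\qquad a=\tfrac{1+p}2,\quad b=\tfrac{1-p}2,
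\]
of a quasi-split torus $P$ of rank two. So the fibre is $[P/P]$ and has class $1$. By Lemma \ref{lem-fibre}, shrinking $Y^\circ$ does not change $\beta(\Gamma)$. Thus $\beta(\Gamma)$ depends only on the generic gerbe.

Identify $Y/T[p]$ with $T$ by the $p$-th power map. Put $\Gamma_0=\Gamma\cap\SL_2(\Z)$, $F=\C(T)^\Gamma$ and $F_0=\C(T)^{\Gamma_0}$. The extension class of $H_p$ is the cup product of two independent characters of $\F_p^2$. So, over $\C(T)$, the class of the gerbe is a non-zero multiple of the symbol $(x,y)\in\operatorname{Br}(\C(T))[p]$, where $x,y$ is a basis of the characters of $T$. Restriction along an extension of degree prime to $p$ is injective. Hence $(x,y)$ comes from a unique class $\alpha\in\operatorname{Br}(F_0)[p]$, and the generic gerbe is determined, as a stack, by the extension $F_0/F$ and the subgroup generated by $\alpha$.

It is enough to match these data. For cyclic $\Gamma$ this is a commutative counterpart of Fryer's description of the fixed rings of the quantum torus \cite{Fr}. The first substitution below is modelled on one of Stafford and Van den Bergh that is recalled there.

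\medskip
\emph{From $n=6$ to $n=3$.} For $xyz=1$, put $a=x-x^{-1}$, $b=y-y^{-1}$ and $c=z-z^{-1}$. One has $c^2-a^2-b^2=ab(z+z^{-1})$, and similarly for $x$ and $y$. Hence $(a:b:c)$ defines a $D_3$-equivariant birational map from $\{xyz=1\}/\{\pm1\}$ to $\Gm^3/\Gm$. With $f=-a/c$ and $g=-b/c$ one finds
\[
fy+g/x=1,\qquad f/y+gx=1 .
\]
The Steinberg relation gives $0=(fy,g/x)+(f/y,gx)=2(f,g)+2(x,y)$. So the symbols agree up to sign. This proves $\beta(C_6)=\beta(C_3)$ and $\beta(D_6)=\beta(D_3)$.

\medskip
\emph{From $n=3,4$ to $n=2$.} We choose a toric compactification of $T$, a boundary line $\ell$ with coordinate $r$, and functions $u,v$.

For $n=4$ take $\PP^1\times\PP^1$, the line $\ell=\{y=\infty\}$ and $r=x$. Put
\[
y_{1},y_2=\frac{x+1}{x-1}\pm\sqrt{-1}\,\frac{y+1}{y-1},\qquad u=y_1y_2,\qquad v=(y_1/y_2)^2 .
\]
Then $u|_\ell=1+(r+1)^2/(r-1)^2$.

For $n=3$ take $\PP^2$, the line $\ell=\{a=0\}$ and $r=b/c$. With $\omega$ a primitive cube root of unity, put
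\[
y_1=\frac{a+\omega b+\omega^2c}{a+b+c},\quad y_2=\frac{a+\omega^2b+\omega c}{a+b+c},\quad u=\frac{y_1^2}{y_2}+\frac{y_2^2}{y_1},\quad v=(y_1/y_2)^3 .
\]
Then $u|_\ell=3-(r+1)^2/(r^2-r+1)$.

In both cases $\C(T)=\C(y_1,y_2)$, and $D_n$ acts on $y_1,y_2$ by its reflection representation. The formulas show the following.
\begin{itemize}
\item $F_0=\C(u,v)$, and the generator $s$ of $D_n/C_n$ acts by $(u,v)\mapsto(u,1/v)$.
\item $C_n$ permutes the boundary lines simply transitively, and $u$ is regular at their intersection points.
\item $u|_\ell$ generates $\C(r+1/r)$. The function $v_0=v|_\ell$ is non-constant, and $v_0(1/r)=1/v_0(r)$.
\end{itemize}

Consider a place of $F_0$ over $\C(u)$, and extend it to $\C(T)$. Its centre on the toric surface is not an intersection point of boundary lines, since $u$ is regular there. If the centre meets $T$, the residue of $(x,y)$ is trivial. If the centre is another closed point of the boundary, the residue is a constant, and so is again trivial. Therefore $\alpha$ ramifies at just one place over $\C(u)$, the one defined by $\ell$. This place has residue field $\C(r)$, and the residue of $\alpha$ is $r^{\pm1}$.

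Extend the constants from $\C(u)$ to $\C(r)$. We get the field
\[
E=F_0\otimes_{\C(u)}\C(r)=\C(r,q),\qquad q=\frac{v-v_0}{1-vv_0}.
\]
The ramified place splits into $q=0$ and $q=\infty$. For a suitable sign, $\alpha_E\pm(r,q)$ is unramified on the affine $q$-line over $\C(r)$. It therefore comes from $\operatorname{Br}(\C(r))=0$. The non-trivial automorphism of $E/F_0$ is $(r,q)\mapsto(1/r,1/q)$, and $s$ extends to $(r,q)\mapsto(r,1/q)$. These are exactly the data attached to $C_2\subset D_2$ acting on the torus with coordinates $r,q$. The claim follows.\qed

\section{The finite subgroups of $\GL_5(\C)$}\label{sec-5}

We keep the notation $\Omega$, $\sigma$, $I$, $A_p$ of Section \ref{sec-heis}, with $p=5$. The transitive solvable subgroups of $\Sy_5$ are, up to conjugacy, the groups $\Gamma=\langle\sigma\rangle\rtimes\Gamma_1$ with $\Gamma_1\subset\F_5^*$. They are $C_5$, $D_5$ and the Frobenius group $F_{20}$.

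Let $G\subset\GL_5(\C)$ be a finite monomial group with diagonal subgroup $A$, such that $G/A=\Gamma$ is one of these groups. Put $S=(\Gm^\Omega/\Gm)/A$. Then $\Gamma$ acts on the torus $S$ by automorphisms composed with translations. Since $1-\sigma$ is an isogeny of degree $5$, the element $\sigma$ has five fixed points, and the $2$-group $\Gamma_1$ fixes one of them. Taking this point as the origin makes $S$ a $\Gamma$-torus, whose character lattice has finite index in $I$.

The twists of the open subset $\Gm^\Omega$ of $\C^5$ are torsors under quasi-split tori, so they are trivial. Lemma \ref{lem-proj} therefore gives
\begin{equation}\label{eq-mon}
\st{t_\Omega}{G}=(\LL-1)\st{S}{\Gamma}.
\end{equation}

\begin{pro}\label{pro-mon}
Let $\Gamma$ be $C_5$, $D_5$ or $F_{20}$. If $S$ is a $\Gamma$-torus whose character lattice is rationally isomorphic to $I$, then $\st{S}{\Gamma}\in\Lambda$.
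\end{pro}
\begin{proof}
Identify $I$ with the ideal $\mathfrak p=(1-\zeta_5)$ of $\Z[\zeta_5]$, on which $\Gamma_1$ acts by Galois automorphisms. The character lattice of $S$ is isomorphic to a $\Gamma_1$-stable ideal. Only $\mathfrak p$ ramifies, and all subfields of $\Q(\zeta_5)$ have class number one. So the lattice is isomorphic to some $\mathfrak p^j$, and only the class of $j$ modulo $|\Gamma_1|$ matters. Let $S_j$ be the corresponding torus. All subgroups of $\Sy_5\subset\GL_4(\C)$ are good, so the statement holds whenever $S$ is admissible.

The torus $S_1=\Gm^\Omega/\Gm$ is admissible. Since $\mathfrak p^3=\sqrt5\,\mathfrak p$, we have $S_3=U_\varepsilon^\Omega/U_\varepsilon$, where $\varepsilon$ is the character by which $\Gamma_1$ acts on $\sqrt5$. This torus is admissible too.

By (\ref{eq-lattice}), $S_2$ is the torus attached to $G=A_5\rtimes\Gamma\cong H_5\rtimes\Gamma_1$, where $\Gamma_1$ lies in the diagonal torus of $\SL_2(\F_5)$. A subgroup of $G$ that contains $A_5$ is either reducible or of the form $H_5\rtimes\Gamma'$. It is good by Theorem \ref{thm-4} or Proposition \ref{pro-sl2}. So the left side of (\ref{eq-mon}) lies in $\Lambda$, and hence so does $\st{S_2}{\Gamma}$.

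The only case left is $\Gamma=F_{20}$ and $S_0=\{x_1\cdots x_5=1\}$. Here we pass to $\Sy_5$, in the spirit of \cite{BLB}. Theorem \ref{thm-solv} gives
\[
\st{S_0}{\Sy_5}=\sum_Ha_H\st{S_0}{H}.
\]
The subgroup $F_{20}$ is maximal and self-normalizing, so the mark at $F_{20}$ shows that $a_{F_{20}}=1$. The terms with $H=C_5$ or $D_5$ lie in $\Lambda$ by the cases already treated. Every other $H$ is intransitive, so its orbit lengths have greatest common divisor $1$. Then $S_0\times\Gm\cong\Gm^\Omega$ as $H$-tori, and again the term lies in $\Lambda$. Thus $\st{S_0}{F_{20}}\equiv\st{S_0}{\Sy_5}$.

Stratify $S_0/\Sy_5=\mathbb A^4$ by the partition $\lambda$ of $5$ that records which coordinates coincide. Over a point of a stratum, the reduced fibre of $[S_0/\Sy_5]$ is the classifying stack of the Young subgroup $\Sy_\lambda$, twisted by permutations of the blocks of equal size. If $\lambda\ne(2,2,1)$, the twisted group is constant and the class is $1$. If $\lambda=(2,2,1)$, it is the kernel of squaring on a quasi-split torus $P$, and the class is $\{P\}/\{P\}=1$. By Lemma \ref{lem-fibre}, $\st{S_0}{\Sy_5}=\LL^4$.
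\end{proof}

\begin{teo}\label{thm-5}
Every finite subgroup $G$ of $\GL_5(\C)$ is good. In particular its Ekedahl invariants are trivial.
\end{teo}
\begin{proof}
By induction on $|G|$, all proper subgroups are good. By Theorems \ref{thm-solv} and \ref{thm-4} we may assume that $G$ is solvable and irreducible. If $G$ is imprimitive, it is monomial, because $5$ is prime. It is then good by (\ref{eq-mon}), Proposition \ref{pro-mon} and Lemma \ref{lem-test}.

Suppose that $G$ is primitive. A minimal normal subgroup $M$ of $\bar G\subset\PGL_5$ is abelian. Its preimage in $G$ is not scalar, so by Clifford's theorem it acts irreducibly. Thus $M\cong\F_5^2$ is the projective image of a five-dimensional irreducible representation of $H_5$. The normalizer of $M$ in $\PGL_5$ is $\F_5^2\rtimes\SL_2(\F_5)$, the image of the Weil representation $H_5\rtimes\SL_2(\F_5)\subset\GL_5(\C)$.

So $\bar G=\F_5^2\rtimes\Gamma$ for a solvable $\Gamma\subset\SL_2(\F_5)$, and Lemma \ref{lem-proj} gives $\{\B G\}=\{\B(H_5\rtimes\Gamma)\}$. A solvable subgroup of $\SL_2(\F_5)$ of order divisible by $5$ preserves a line, which would contradict the minimality of $M$. Hence Proposition \ref{pro-sl2} applies.
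\end{proof}

\section{A finite subgroup of $\GL_6(\C)$}

Groups of order $64$ with non-zero Bogomolov multiplier are known from \cite{CHKK}. We observe that one of them has a faithful representation of dimension six, and we include a direct verification. The cocycle is the one behind Wang's counterexample to Grunwald's theorem.

Fix a surjection $Q_8\to(\Z/8)^*$, written $g\mapsto u_g$, and let $G=\Z/8\rtimes Q_8$.

\begin{teo}\label{thm-6}
The group $G$ embeds in $\GL_6(\overline\Q)$, and $e_2(G)\neq0$.
\end{teo}
\begin{proof}
Inducing a faithful character of $\Z/8$ gives a faithful four-dimensional representation of the quotient $\Z/8\rtimes(\Z/8)^*$. Its sum with the two-dimensional irreducible representation of $Q_8$ is faithful on $G$.

Define a homomorphism $\chi:Q_8\to\Z/2$ by setting $\chi(g)=1$ exactly when $u_g=\pm3$. The function
\[
c\bigl((a,g),(b,h)\bigr)=(-1)^{\chi(g)b}
\]
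is bimultiplicative, so it is a $2$-cocycle on $G$ with values in $\C^*$. For a subgroup $Q\subset Q_8$, it is a coboundary on $\Z/8\rtimes Q$ if and only if there is $m\in\Z/8$ with
\begin{equation}\label{eq-wang}
(u_g-1)m=4\chi(g)\qquad\text{for all }g\in Q .
\end{equation}
Indeed, if $c(x,y)=\varphi(xy)\varphi(x)^{-1}\varphi(y)^{-1}$, then $\varphi$ restricts to a character $b\mapsto\zeta_8^{mb}$ of $\Z/8$. Evaluating $\varphi$ on $(0,g)(1,1)=(u_g,1)(0,g)$ gives (\ref{eq-wang}). Conversely, given $m$, take $\varphi(a,g)=\zeta_8^{ma}$.

For $Q=Q_8$, condition (\ref{eq-wang}) requires $2m=4$ and $4m=4$, which is impossible. For cyclic $Q$, the image in $(\Z/8)^*$ is generated by $1$, $3$, $5$ or $7$, and we may take $m=0,2,1,0$ respectively. Every abelian subgroup of $G$ has cyclic image in $Q_8$. Hence $c$ defines a non-zero element of $B_0(G)$, and $e_2(G)\ne0$ by (\ref{eq-e2}).
\end{proof}

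\begin{thebibliography}{99}\small

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Ar} M. Artin, \emph{Algebraization of formal moduli II}, Ann. of Math. 91 (1970).

\bibitem{BL} E. Becerra and E. Lupercio, \emph{Additive torsion in the Grothendieck ring of varieties}, arXiv:2612.41640.

\bibitem{BLB} C. Bessenrodt and L. Le Bruyn, \emph{Stable rationality of certain $\PGL_n$-quotients}, Invent. Math. 104 (1991).

\bibitem{Bl} H. F. Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.

\bibitem{CNS} A. Chambert-Loir, J. Nicaise and J. Sebag, \emph{Motivic integration}, Birkh\"auser, 2018.

\bibitem{CHKK} H. Chu, S.-J. Hu, M. Kang and B. Kunyavskii, \emph{Noether's problem and the unramified Brauer group for groups of order 64}, Int. Math. Res. Not. (2010).

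\bibitem{CG} C. H. Clemens and P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory I, II}, Wiley, 1981 and 1987.

\bibitem{Dr} A. Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969).

\bibitem{EkG} T. Ekedahl, \emph{A geometric invariant of a finite group}, arXiv:0903.3148.

\bibitem{EkS} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem{EK} S. Endo and M. Kang, \emph{Function fields of algebraic tori revisited}, arXiv:1406.0949.

\bibitem{Fr} S. Fryer, \emph{The $q$-division ring and its fixed rings}, J. Algebra 402 (2014).

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

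\bibitem{HKY} A. Hoshi, H. Kitayama and A. Yamasaki, \emph{Rationality problem of three-dimensional monomial group actions}, J. Algebra 341 (2011); arXiv:0912.5259.

\bibitem{Is} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

\bibitem{LS} H.-Y. Lin and E. Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. 199 (2024).

\bibitem{Ma} I. Martino, \emph{The Ekedahl invariants for finite groups}, arXiv:1312.0476.

\bibitem{MS} I. Martino and F. Scavia, \emph{Motivic classes of classifying stacks of some semi-direct products}, arXiv:1507.03486.

\bibitem{Mo} P. Moravec, \emph{Absence of twisting for non-trivial discrete torsion}, arXiv:2512.17068.

\bibitem{Ol} R. Oliver, \emph{$G$-actions on disks and permutation representations II}, Math. Z. 157 (1977).

\bibitem{Pa} T. P\u{a}durariu, \emph{Groups of order $p^3$ are mixed Tate}, arXiv:1503.04235.

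\bibitem{Pr} Yu. Prokhorov, \emph{Fields of invariants of finite linear groups}, in Cohomological and geometric approaches to rationality problems, Birkh\"auser, 2010; numbering as in arXiv:0707.1738.

\bibitem{Ro} K. R\"okaeus, \emph{The class of a torus in the Grothendieck ring of varieties}, Amer. J. Math. 133 (2011).

\bibitem{Sc1} F. Scavia, \emph{Motivic classes and the integral Hodge Question}, C. R. Math. 359 (2021).

\bibitem{Sc2} F. Scavia, \emph{On the mixed Tate property and the motivic class of the classifying stack of a finite group}, arXiv:2003.10683.

\bibitem{To} B. Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016).

\bibitem{Vo} V. E. Voskresenskii, \emph{On two-dimensional algebraic tori II}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967).

\end{thebibliography}
\end{document}
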